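\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}\par\medskip}

\title{On zero-one solutions of quadratic congruences\\ and $\Z_k$-Ramsey numbers of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an integer $k\ge2$, let $D_2(k)$ be the least $m$ such that every quadratic polynomial over $\Z_k$ in $m$ variables with zero constant term vanishes at a nonzero point of $\{0,1\}^m$.
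A theorem of Baker and Schmidt from 1980 gives $D_2(k)=2k-1$ when $k$ is a prime power.
We prove that $D_2(k)=\Theta(k)$ for arbitrary $k$.
Consequently, $R(K_n,\Z_k)=n+\Theta(k)$ whenever $k\mid\binom n2$ and $n$ is large in terms of $k$.
This improves the bound $n+O(k^3\log k)$ of Alon and Caro to the optimal order.
\end{abstract}

\section{Introduction}

Among any $k$ integers there is a nonempty subsequence whose sum is divisible by $k$.
Equivalently, a homogeneous linear congruence modulo $k$ in $k$ variables has a nontrivial solution in zeros and ones.
Baker and Schmidt~\cite{BakerSchmidt} asked how many variables are needed for congruences of higher degree.
Let $D_d(k)$ be the least $m$ such that, for every $f\in\Z_k[x_1,\ldots,x_m]$ of degree at most $d$ with $f(0)=0$, the equation
\[
  f(x)=0,\qquad x\in\{0,1\}^m\setminus\{0\},
\]
has a solution.

When $k$ is a prime power, their work gives $D_d(k)=d(k-1)+1$.
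The lower bound is valid for all $k$; for $d=2$ it comes from $\sum_{i=1}^{k-1}(x_i+y_i-x_iy_i)$.
The upper bound, however, is a theorem of Chevalley--Warning type and depends on working with a single prime.
Indeed, Barrington, Beigel, and Rudich~\cite{BBR} showed that $D_d(k)=\Omega_k(d^r)$ when $k$ has $r$ distinct prime factors.
Upper bounds for fixed $k$ and growing $d$ were obtained by Tardos and Barrington~\cite{TardosBarrington}.
Our concern is the opposite regime, in which the degree is fixed and $k$ grows.
For a fixed number of simultaneous linear congruences, $O(k)$ variables suffice by results of Olson~\cite{Olson1969} and of Alon and Dubiner~\cite{AlonDubiner}.
Their proofs remove one prime factor of $k$ at a time, using the fact that a union of disjoint solutions is a solution.
That fact is already false in degree two.

The quadratic case is the one that arises for graphs.
Suppose that $k\mid\binom n2$.
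The zero-sum Ramsey number $R(K_n,\Z_k)$ of Bialostocki and Dierker~\cite{BialostockiDierker} is the least $N$ such that, however the edges of $K_N$ are weighted by $\Z_k$, some $n$ vertices span total weight zero; see the survey~\cite{Caro1996}.
For $n$ large in terms of $k$, Alon and Caro~\cite{AlonCaro} proved that
\[
  R(K_n,\Z_k)\le
  \begin{cases}
    n+2k-2, & \text{if $k$ is an odd prime power},\\
    n+O(k^3\log k), & \text{for arbitrary $k$.}
  \end{cases}
\]
Caro~\cite{Caro1997} obtained further results for prime powers, and Chi, He, and Ma~\cite{ChiHeMa} recently finished the case $k=3$.
For other target graphs, Katz, Lian, Malekshahian, and Shapiro~\cite{KLMS} proved a linear bound when the maximum degree is bounded.
Chi and He~\cite{ChiHe} proved $R(G,\Z_3)\le |V(G)|+5$ for all graphs $G$ on at least six vertices with $3\mid e(G)$.
To our knowledge, the term $O(k^3\log k)$ has not been improved for arbitrary moduli, and no linear bound on $D_2(k)$ was known.
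This leaves the following case of the question of Baker and Schmidt.

\begin{problem}[cf.\ Baker and Schmidt \cite{BakerSchmidt}, Alon and Caro \cite{AlonCaro}]
What is the order of growth of $D_2(k)$, and of $R(K_n,\Z_k)-n$ for large $n$?
Are both linear in $k$ for arbitrary moduli?
\end{problem}

We show that both quantities are linear.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $2k-1\le D_2(k)\le Ck$ for every integer $k\ge2$.
\end{theorem}

Our constant $C$ is very large, and we do not decide whether $D_2(k)=2k-1$ for all $k$.
Part~(iii) of the next corollary extends to all moduli, up to the constant, the degree-two case of a theorem proved for prime powers by Alon, Kleitman, Lipton, Meshulam, Rabin, and Spencer~\cite{AKLMRS}.

\begin{corollary}\label{cor:main}
The following hold for every $k\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If $k\mid\binom n2$ and $n$ is large in terms of $k$, then $n+k-1\le R(K_n,\Z_k)\le n+Ck$.
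  \item From any graph one can delete at most $Ck$ vertices so that the number of remaining edges is divisible by $k$.
  \item If a family of at least $Ck$ finite sets covers no point more than twice, then some nonempty subfamily has a union whose size is divisible by $k$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} grows out of the rectangle dichotomy of Chi and He~\cite{ChiHe}.
They observe that if $w(au)+w(bv)-w(av)-w(bu)\ne0$, then one of two associated switches changes the total weight, whatever is chosen elsewhere.
Independent switches then give every residue modulo $3$.
If no such rectangle exists, the weighting is affine and a linear zero-sum theorem applies.

We use rectangles whose sides are signed sets subject to linear constraints.
Their values generate a subgroup $\Lambda$ of $\Z_k$, and independent switches let us move $f$ within a coset of $\Lambda$.
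Modulo $\Lambda$, the polynomial depends on few linear forms, which replaces the affine structure.
Two further arguments keep the number of variables linear.
First, the characters on which switching is slow are all multiples of a single character, so they can be handled together.
Second, either the low-rank part is equidistributed, or a large part of it lives on a group of order $k^{O(1)}$, in which subset sums grow quickly.

Switches were also combined with a chain of subgroups in~\cite{KLMS}.
Our use of dissociated sets and of bilinear character sums is standard.
The growth argument in Lemma~\ref{lem:growth} follows the method of Erd\H{o}s and Heilbronn~\cite{ErdosHeilbronn} and Olson~\cite{Olson1968}.

Section~\ref{sec:prelim} sets up rectangles and low-rank models.
Sections~\ref{sec:switch} and~\ref{sec:model} treat the two sides of the dichotomy, and Section~\ref{sec:combine} joins them.
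Corollary~\ref{cor:main} is deduced in Section~\ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

Since $x_u^2=x_u$ on $\{0,1\}$, it is enough to consider
\[
  f(x)=\sum_{u\in V}b_ux_u+\sum_{\{u,v\}\in\binom V2}w(uv)x_ux_v,
\]
where $V$ is finite and the coefficients lie in $\Z_k$.
By Ramsey's theorem, a large enough $V$ contains $2k$ vertices on which both $b$ and $w$ are constant, and their indicator vector is a zero of $f$.
Hence $D_2(k)$ is finite, and through Section~\ref{sec:combine} we may assume that $k$ exceeds a large absolute constant.
Put
\[
  \ell=\lceil\log_2k\rceil,\qquad s=\lfloor k^{0.001}\rfloor,\qquad
  M=\lceil k^{0.9}\rceil,\qquad \omega=\exp(2\pi i/k).
\]
For $h\in\Z_k$, let $[h]$ be its representative in $(-k/2,k/2]$, and let $\|h\|=|[h]|$.

We regard $f$ as a function on $\Z^V$, with unit vectors $e_u$, and we regard $\Z^U$ as a subgroup of $\Z^V$ for $U\subseteq V$.
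Then
\begin{equation}\label{eq:polar}
  f(y+z)=f(y)+f(z)+B(y,z),\qquad B(y,z)=\sum_{u\ne v}w(uv)y_uz_v.
\end{equation}
A homomorphism $a$ on $\Z^U$ is extended by zero on the other unit vectors, and we write $a_u=a(e_u)$.
For $T\subseteq U$, let $\Sigma(T)=a(\{0,1\}^T)$, and let $\langle a(T)\rangle$ be the group generated by the $a_u$ with $u\in T$.

We need two classical results.

\begin{theorem}[see {\cite[Chapter~IV, Theorem~6]{Serre}}]\label{thm:padic}
For every prime $p$, a quadratic form over $\mathbb Q_p$ in at least five variables has a nontrivial zero.
\end{theorem}

\begin{theorem}[Khintchine's inequality; see \cite{Szarek}]\label{thm:khintchine}
For real numbers $c_j$ and independent uniform signs $\xi_j$, we have $\E|\sum_j\xi_jc_j|\ge\frac12(\sum_jc_j^2)^{1/2}$.
\end{theorem}

\begin{definition}
A \emph{switch} is a vector in $\{-1,0,1\}^V$.
A \emph{rectangle} is a pair $(y,z)$ of switches with disjoint supports.
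Its \emph{value} is $B(y,z)$, its \emph{support} is the union of the two supports, and its \emph{size} is the cardinality of that union.
It is \emph{small} if each of $y,z$ has at most $s+1$ nonzero coordinates.
Rectangles $(y,z)$ and $(y',z')$ are \emph{independent} if their supports are disjoint and $B$ vanishes on $\{y,z\}\times\{y',z'\}$.
\end{definition}

The rectangles of~\cite{ChiHe} are the pairs $(e_a-e_b,e_u-e_v)$.
Replacing $y$ by $-y$ negates the value of a rectangle.
The \emph{sum} $(y+y',z+z')$ of two independent rectangles is a rectangle, and both values and sizes add.

Let $\cR$ be a family of pairwise independent rectangles $(y_t,z_t)$ with values $h_t$.
Let $x_0$ be the indicator vector of the coordinates at which one of these switches equals $-1$.
With independent uniform $\varepsilon_t,\varepsilon'_t\in\{0,1\}$, and for $\theta\in\Z_k$, define
\[
  \mathbf x_{\cR}=x_0+\sum_t(\varepsilon_ty_t+\varepsilon'_tz_t),
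  \qquad
  \rho_{\cR}(\theta)=\exp\Bigl(-\frac1{2k^2}\sum_t\|\theta h_t\|^2\Bigr).
\]
Thus $\mathbf x_{\cR}$ is a random zero-one vector.
The following lemma is our form of the switching principle; its bound does not depend on the remaining coordinates.

\begin{lemma}\label{lem:switching}
If $x\in\{0,1\}^V$ vanishes on the supports of the members of $\cR$, then $|\E\,\omega^{\theta f(x+\mathbf x_{\cR})}|\le\rho_{\cR}(\theta)$ for every $\theta\in\Z_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:polar} and independence, there are constants $c,c_t,c'_t$ such that
\[
  f(x+\mathbf x_{\cR})=c+\sum_t(\varepsilon_tc_t+\varepsilon'_tc'_t+\varepsilon_t\varepsilon'_th_t).
\]
The expectation therefore factors over $t$.
The $t$-th factor has absolute value at most $\frac14(|1+\omega^{\theta c_t}|+|1+\omega^{\theta(c_t+h_t)}|)$.
One of $\|\theta c_t\|$ and $\|\theta(c_t+h_t)\|$ is at least $\|\theta h_t\|/2$.
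Since $|1+\omega^h|=2\cos(\pi\|h\|/k)\le2-8\|h\|^2/k^2$, the factor is at most $1-\|\theta h_t\|^2/(2k^2)$ in absolute value.
\end{proof}

Let $A$ be an abelian group and let $q\mid k$.
A map $Q:A\to\Z_q$ is \emph{quadratic} if its \emph{polar form} $\beta(x,y)=Q(x+y)-Q(x)-Q(y)$ is biadditive.
In that case
\begin{equation}\label{eq:multiple}
  Q(x+ty)=Q(x)+t\beta(x,y)+tQ(y)+\binom t2\beta(y,y)\qquad(t\in\Z).
\end{equation}
For $r\mid q$, let $A_r$ be the quotient of $A$ by the subgroup $\{x:\beta(x,\cdot)\equiv0\pmod r\}$.
On this subgroup, $Q\bmod r$ is a homomorphism.
Its kernel contains $2rA$ by \eqref{eq:multiple}, and translation by the kernel preserves $Q\bmod r$.
Hence
\begin{equation}\label{eq:factor}
  Q\bmod r\text{ factors through a quotient of }A/2rA\text{ of order at most }r|A_r|.
\end{equation}

\begin{definition}
Let $q\mid k$ and $U\subseteq V$.
A \emph{model modulo $q$ on $U$} is a triple $(A,a,Q)$, where $A$ is a finite abelian group with $2kA=0$, the map $a:\Z^U\to A$ is a homomorphism, $Q:A\to\Z_q$ is quadratic, and
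\[
  f(x)\equiv Q(a(x))\pmod q\qquad\text{for all }x\in\{0,1\}^U.
\]
The \emph{order} of the model is $|A|$.
\end{definition}

Let $L$ be a homomorphism from $\Z^V$ to a finite abelian group $G$.
A set $D\subseteq V$ is \emph{dissociated} for $L$ if $L$ is injective on $\{0,1\}^D$; then $|D|\le\log_2|G|$.
Suppose that $D$ is a maximal dissociated subset of $U$ and that $u\in U\setminus D$.
Two subsets of $D\cup\{u\}$ have the same image, and exactly one of them contains $u$.
Their difference is a switch in $\ker L$ that is supported in $D\cup\{u\}$ and has coordinate $1$ at $u$.
We call such a switch a \emph{$D$-switch at $u$}.

The next lemma plays the role of the implication in~\cite{ChiHe} from vanishing rectangles to an affine weighting.

\begin{lemma}\label{lem:rectangle-form}
Let $D,D',X\subseteq V$ be disjoint and let $q\mid k$.
For each $u\in X$, let $y_u$ be a $D$-switch and $z_u$ a $D'$-switch at $u$.
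If $B(y_u,z_v)\equiv0\pmod q$ for all distinct $u,v\in X$, then there is a model modulo $q$ on $X$ of order at most $k^{|D|+|D'|+1}$.
\end{lemma}

\begin{proof}
We work modulo $q$.
For all $u,v\in X$, including $u=v$, put
\[
  m_{uv}=B(e_u,e_v)-B(y_u,z_v)=B(e_u,e_v-z_v)+B(e_u-y_u,z_v).
\]
Then $m_{uv}=w(uv)$ for $u\ne v$.
Every row of $(m_{uv})$ is an integer combination of the vectors $((z_v)_d)_{v\in X}$ with $d\in D'$ and $(B(e_d,z_v))_{v\in X}$ with $d\in D$.
So the rows generate a group of order at most $q^{|D|+|D'|}$.
The function $f(x)+\sum_um_{uu}\binom{x_u}2$ on $\Z^X$ agrees with $f$ on $\{0,1\}^X$ and has polar form $\sum_{u,v}m_{uv}x_uy_v$.
Now apply \eqref{eq:factor} with $r=q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: When nonzero rectangles are available}\label{sec:switch}

A \emph{frame} is a pair $(U,L)$, where $U\subseteq V$ and $L$ is a homomorphism from $\Z^V$ to a finite abelian group, called the \emph{target}.
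A rectangle $(y,z)$ \emph{lies in} the frame if it is supported in $U$ and $y,z\in\ker L$.
To \emph{reserve} it is to delete its support from $U$ and to replace $L$ by $(L,B(y,\cdot),B(z,\cdot))$.
This multiplies the order of the target by $k^2$.
The rectangles in the new frame are exactly those in the old frame that are independent of $(y,z)$.

Let $H(U,L)$ be the set of values of the small rectangles in $(U,L)$, and let $\Lambda(U,L)$ be the subgroup of $\Z_k$ that it generates.
We call $\theta\in\Z_k$ \emph{flat} for the frame if
\[
  \|\theta h\|\le k^{0.11}\qquad\text{for every }h\in H(U,L).
\]
Flatness persists when $U$ or $\ker L$ shrinks.
We first deal with all non-flat $\theta$ at a cost of $o(k)$ vertices.

\begin{lemma}\label{lem:nonflat}
Every frame contains a family $\cR$ of at most $2\ell^5$ pairwise independent rectangles, of total size at most $k^{0.92}$, with the following property.
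If $\theta$ is not flat for the frame obtained by reserving all of $\cR$, then $\rho_{\cR}(\theta)\le k^{-10}$.
\end{lemma}

\begin{proof}
We construct and reserve the rectangles one at a time, in $\ell^4$ batches.
Call $\theta$ \emph{eligible} if $\|\theta h\|>\ell k^{0.1}$ for the value $h$ of some small rectangle in the current frame, while $\|\theta h'\|\le k/(5\ell)$ for the value $h'$ of every rectangle already constructed in the current batch.
The batch ends when no $\theta$ is eligible.

Given an eligible $\theta$, start with the rectangle $(0,0)$.
Repeatedly add to it a small rectangle of the current frame that is independent of the sum so far and whose value $h$ satisfies $[\theta h]>k^{0.1}$.
Stop with a \emph{success} once the integers $[\theta h]$ add up to at least $k/4$.
Their total is then less than $3k/4$, so the value $h'$ of the sum satisfies $\|\theta h'\|\ge k/4$.
Stop with a \emph{failure} if no suitable rectangle exists before that point.
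In either event, put the sum in $\cR$ and reserve it.
Its size is at most $2(s+1)(k^{0.9}+1)\le k^{0.91}$.
Since values can be negated, after a failure we have $\|\theta h\|\le k^{0.1}$ for all small rectangles in all later frames.

Any $\ell+1$ elements $\theta_j\in\Z_k$ satisfy a nontrivial relation $\sum_j\varepsilon_j\theta_j=0$ with $\varepsilon_j\in\{-1,0,1\}$, because $2^{\ell+1}>k$.
Suppose that they come from successes in one batch.
Take the earliest $i$ with $\varepsilon_i\ne0$, and let $h'$ be the value constructed for $\theta_i$.
Eligibility of the later elements gives $k/4\le\|\theta_ih'\|\le\ell\cdot k/(5\ell)$, which is false.
Suppose instead that they come from failures, and take the latest $i$ with $\varepsilon_i\ne0$.
When $\theta_i$ was chosen, the relation gave $\|\theta_ih\|\le\ell k^{0.1}$ for all small rectangles, so $\theta_i$ was not eligible.
Hence each batch has at most $2\ell$ members, and the bounds on $\cR$ follow.

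If $\theta$ is not flat at the end, then it satisfied the first eligibility condition throughout.
Each batch therefore contains a value $h'$ with $\|\theta h'\|>k/(5\ell)$.
Thus $\rho_{\cR}(\theta)\le\exp(-\ell^2/50)\le k^{-10}$.
\end{proof}

The next lemma shows that the flat elements form a one-dimensional family.

\begin{lemma}\label{lem:flat}
Let $\Lambda=\Lambda(U,L)$, and suppose that some flat $\theta$ satisfies $\theta\Lambda\ne0$.
Then $|\Lambda|\ge k^{0.89}$.
Moreover, there is a flat $\theta_0$ of additive order at least $k^{0.89}$ such that every flat $\theta$ satisfies $(\theta-j\theta_0)\Lambda=0$ for some integer $j$ with $|j|\le k^{0.11}$.
\end{lemma}

\begin{proof}
For flat $\theta$, consider the integer vector $v_\theta=([\theta h])_{h\in H(U,L)}$.
For flat $\theta,\theta'$ and $h,h'\in H(U,L)$, the determinant $[\theta h][\theta'h']-[\theta h'][\theta'h]$ is divisible by $k$ and has absolute value at most $2k^{0.22}$.
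So it vanishes, and the vectors $v_\theta$ generate an infinite cyclic group.
Let $v$ be a generator.
As an integer combination of the $v_\theta$, it is congruent modulo $k$ to $(\theta_0h)_h$ for some $\theta_0$.
Every $v_\theta$ equals $jv$ for an integer $j$, and $j\ne0$ at least once.
Hence $\theta_0$ is flat and always $|j|\le k^{0.11}$.

Finally, some $h\in H(U,L)$ has $0<\|\theta_0h\|\le k^{0.11}$.
Then $\theta_0h$ has order at least $k^{0.89}$, and so do $\theta_0$ and $h$.
\end{proof}

For flat $\theta$, a small rectangle may use many vertices to move $\theta f$ by a single unit.
The following lemma lowers this cost to two vertices per unit, unless a model appears.

\begin{lemma}\label{lem:efficient}
Let $(U,L)$ be a frame with $|U|\ge k$ and target $G$, where $|G|\le2^s$.
Let $\theta$ be flat and have additive order $r$.
Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
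  \item Some rectangle in the frame has a value $h$ with $0<[\theta h]\le k^{1/2}$ and has size at most $2[\theta h]$.
  \item There is a model modulo $r$, of order at most $k^{2\log_2|G|+1}$, on a set of at least $|U|/2$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=\lceil k^{0.05}\rceil$ and $\eta=1/(256s^2)$.
Remove from $U$, one after another, sets $D_1,\ldots,D_N,D'_1,\ldots,D'_N$, each a maximal dissociated subset of what remains.
Let $X$ be the final remainder and let $n=|X|\ge0.9|U|$.
For $u\in X$, fix a $D_i$-switch $y_u^i$ and a $D'_j$-switch $z_u^j$ at $u$.
For distinct $u,v\in X$, the rectangle $(y_u^i,z_v^j)$ is small, so the integer
\[
  c^{ij}_{uv}=[\theta B(y_u^i,z_v^j)]
\]
has absolute value at most $k^{0.11}$.

\case{Case 1. For all $i,j$, at least $\eta n^2$ of the numbers $c^{ij}_{uv}$ are nonzero.}

By averaging, there are $2N$ distinct vertices $u_1,\ldots,u_N,v_1,\ldots,v_N\in X$ such that the matrix $(c^{ij}_{u_iv_j})_{i,j}$ has at least $\eta N^2$ nonzero entries.
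Let $n_i\le N$ of them lie in row $i$.
Give the columns random signs, and then choose the sign of each row to make its sum nonnegative.
By Theorem~\ref{thm:khintchine}, some signs $\xi_i,\xi'_j$ satisfy
\[
  \tau:=\sum_{i,j}\xi_i\xi'_jc^{ij}_{u_iv_j}\ge\frac12\sum_i\sqrt{n_i}\ge\frac{\eta N^{3/2}}2\ge N(s+1).
\]
Also $\tau\le N^2k^{0.11}\le k^{1/2}$.
The rectangle $(\sum_i\xi_iy^i_{u_i},\sum_j\xi'_jz^j_{v_j})$ has size at most $2N(s+1)$, and its value $h$ satisfies $[\theta h]=\tau$.
This gives~(i).

\case{Case 2. For some $i,j$, fewer than $\eta n^2$ of the numbers $c^{ij}_{uv}$ are nonzero.}

Fix these indices and drop them from the notation.
Form a graph on $X$ by joining $u$ and $v$ if $c_{uv}\ne0$ or $c_{vu}\ne0$.
Delete the at most $n/8$ vertices of degree greater than $16\eta n$, and take a maximal induced matching in the rest.

Suppose that the matching has fewer than $s^2$ edges.
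Delete all neighbors of its vertices; these include the matched vertices and number at most $32s^2\eta n=n/8$.
By maximality, what remains is an independent set, and it has at least $3n/4\ge|U|/2$ vertices.
On this set $B(y_u,z_v)\equiv0\pmod r$ for $u\ne v$, so Lemma~\ref{lem:rectangle-form} gives~(ii).

Otherwise, take $s^2$ matching edges $u_tv_t$, ordered so that $c_{u_tv_t}\ne0$, and let $\xi_t$ be the sign of $c_{u_tv_t}$.
The vectors $(y_{u_t}-e_{u_t})+\xi_t(z_{v_t}-e_{v_t})$ lie in $\{-1,0,1\}^{D\cup D'}$.
They have at most $(2s^2+1)^{2s}<2^{s^2}$ distinct subset sums, so they satisfy a nontrivial relation with coefficients $\varepsilon_t\in\{-1,0,1\}$.
Since $D$ and $D'$ are disjoint,
\[
  Y:=\sum_t\varepsilon_ty_{u_t}=\sum_t\varepsilon_te_{u_t},
  \qquad
  Z:=\sum_t\varepsilon_t\xi_tz_{v_t}=\sum_t\varepsilon_t\xi_te_{v_t}.
\]
Thus $(Y,Z)$ is a rectangle in the frame of size $2\sum_t\varepsilon_t^2$.
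As the matching is induced, $\theta B(Y,Z)$ is represented by $\sum_t\varepsilon_t^2|c_{u_tv_t}|$.
This integer lies between $\sum_t\varepsilon_t^2$ and $s^2k^{0.11}\le k^{1/2}$, which gives~(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: When $f$ has a model}\label{sec:model}

Throughout this section, $A$ is an abelian group with $|A|\le2^s$ and $2kA=0$, and $Q:A\to\Z_q$ is quadratic with polar form $\beta$, where $q\mid k$.
Our goal is to hit every translate of the zero set of $Q$ by a random subset sum.
We begin by showing that the zero set is not too sparse, however large $A$ is.

\begin{lemma}\label{lem:density}
The map $Q$ has at least $(2k)^{-6}|A|$ zeros.
\end{lemma}

\begin{proof}
Fix $x_1,\ldots,x_6\in A$.
By \eqref{eq:multiple}, there are an integral quadratic form $F$ and an integral linear form $\lambda$ such that $Q(\sum_it_ix_i)\equiv(F(t)+\lambda(t))/2\pmod q$ for $t\in\Z^6$.
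For each prime $p\mid2k$, Theorem~\ref{thm:padic} gives a primitive $p$-adic zero of $F$ in the kernel of $\lambda$.
The Chinese remainder theorem then gives $t\in\{0,\ldots,2k-1\}^6$ with $\gcd(t_1,\ldots,t_6,2k)=1$ and $F(t)\equiv\lambda(t)\equiv0\pmod{2k}$.
Hence $Q(\sum_it_ix_i)=0$.

Now choose the $x_i$ independently and uniformly.
For each fixed $t$ with $\gcd(t_1,\ldots,t_6,2k)=1$, the element $\sum_it_ix_i$ is uniform on $A$.
A union bound over at most $(2k)^6$ vectors $t$ proves the lemma.
\end{proof}

The next lemma sets aside $o(k)$ vertices whose subset sums contain a long progression in each of a set of generating directions.

\begin{lemma}\label{lem:reservoir}
Let $a:\Z^U\to A$ be a homomorphism.
There are sets $W\subseteq X\subseteq U$ with $|U\setminus X|+|W|\le k^{0.92}$ such that
\[
  \langle a(X)\rangle=\langle a(W)\rangle=\langle a(X\setminus W)\rangle.
\]
Moreover, this group has generators $g_1,\ldots,g_n$, with $n\le s$, such that $\Sigma(W)$ contains a translate of $\{\sum_it_ig_i:0\le t_i\le200M\}$.
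\end{lemma}

\begin{proof}
Start with $X=U$.
Choose $200Ms$ disjoint subsets of $X$ successively, each maximal dissociated for $a$ in what remains, and let $W$ be their union.
If $\langle a(X\setminus W)\rangle\ne\langle a(X)\rangle$, replace $X$ by $X\setminus W$ and begin again.
This happens at most $s$ times, so in the end $|U\setminus X|+|W|\le200Ms^2(s+1)\le k^{0.92}$.

Choose at most $s$ generators $g_i$ among the $a_u$ with $u\in X\setminus W$, and allot $200M$ of the dissociated sets to each.
By maximality, every set allotted to $g_i$ supports a switch $z$ with $a(z)=g_i$.
Start from the indicator vector of all negative coordinates of these switches, and add $t_i$ of the switches belonging to $g_i$.
The result is a zero-one vector supported in $W$.
This gives the required translate and shows that $\langle a(W)\rangle$ contains every $g_i$.
\end{proof}

For generators $g_1,\ldots,g_n$ of a finite abelian group, the \emph{relative order} $o_i$ is the order of $g_i$ modulo $\langle g_1,\ldots,g_{i-1}\rangle$.
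Every element is uniquely of the form $\sum_it_ig_i$ with $0\le t_i<o_i$, so $\prod_io_i$ is the order of the group.
When the polar form has large rank, the progression above is already sufficient.

\begin{lemma}\label{lem:equidistribution}
Let $g_1,\ldots,g_n$ generate $A$, where $n\le s$.
Suppose that $|A_r|\ge k^{40}$ for every divisor $r\ge k^{0.8}$ of $q$.
Then there are random integers $t_i\in\{0,\ldots,200M\}$ such that $\Pr[Q(b+\sum_it_ig_i)=0]\ge k^{-7}$ for every $b\in A$.
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_{200}$ be independent copies of $\sum_iu_ig_i$, where the $u_i$ are independent and uniform on $\{0,\ldots,M-1\}$.
Put $Y=b+Y_1+\cdots+Y_{200}$, and let $Z$ be uniform on $A$.
We show that every character $\psi$ of $\Z_q$ satisfies
\begin{equation}\label{eq:compare}
  |\E\,\psi(Q(Y))-\E\,\psi(Q(Z))|\le2k^{-10}.
\end{equation}
Averaging over $\psi$ and using Lemma~\ref{lem:density} then gives $\Pr[Q(Y)=0]\ge(2k)^{-6}-2k^{-10}\ge k^{-7}$.
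Let $r$ be the order of $\psi$.

First suppose that $r<k^{0.8}$.
The law of $u_i$ modulo $2r$ is a mixture in which the uniform law has weight at least $1-2r/M$.
For a sum of $200$ independent copies, this weight is at least $1-(2r/M)^{200}$.
Hence $Y$ modulo $2rA$ is within total variation distance $s(2k^{-0.1})^{200}\le k^{-10}$ of uniform.
By \eqref{eq:factor}, this proves \eqref{eq:compare}.

Now suppose that $r\ge k^{0.8}$, and let $o_i\le2k$ be the relative orders of the $g_i$ in $A_r$.
The probability that $u_i$ lies in a given class modulo $o_i$ is at most $o_i^{-3/4}$.
This is clear for $o_i=1$, and $1/o+1/M\le o^{-3/4}$ for $2\le o\le2k$.
Exposing $u_n,\ldots,u_1$ in this order, we see that $Y_1$ takes each value in $A_r$ with probability at most $|A_r|^{-3/4}$.
Its probability vector on $A_r$ thus has Euclidean norm at most $|A_r|^{-3/8}$.

Conditionally on $Y_3,\ldots,Y_{200}$, we have
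\[
  \psi(Q(Y))=\phi_1(Y_1)\phi_2(Y_2)\psi(\beta(Y_1,Y_2))
\]
for some functions $\phi_1,\phi_2$ of modulus one.
The matrix $(\psi(\beta(x,y)))_{x,y\in A_r}$ has distinct characters as its rows, so its operator norm is $|A_r|^{1/2}$.
Therefore $|\E\,\psi(Q(Y))|\le|A_r|^{1/2-3/4}\le k^{-10}$.
The same argument applies to $Z$, written as a sum of two independent uniform elements.
This proves \eqref{eq:compare}.
\end{proof}

When the rank is bounded, we instead cover a whole coset using $O(k)$ vertices.

\begin{lemma}\label{lem:growth}
There is an absolute constant $C_1$ with the following property.
Suppose that $A$ has a subgroup $K$ of index at most $k^{41}$ and exponent at most $2k^{0.2}$, and let $a:\Z^U\to A$ be a homomorphism.
Then there is $T\subseteq U$ with $|T|\le C_1k$ such that $\Sigma(T)$ contains a coset of $\langle a(U\setminus T)\rangle$.
\end{lemma}

\begin{proof}
We start from $T=\emptyset$ and add one vertex at a time.
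Put $J=\langle a(U\setminus T)\rangle$, let $S$ be a largest intersection of $\Sigma(T)$ with a coset of $J$, and put $\delta=|S|/|J|\ge2^{-s}$.
Suppose that $\delta\le1/2$.

Choose at most $s$ generators $g_i$ of $J$ among the $a_u$ with $u\in U\setminus T$, and let $o_i\le2k$ be their relative orders.
Call $i$ \emph{long} if $o_i>2k^{0.7}$.
The relative order of $g_i$ in $A/K$ is at least $o_i/(2k^{0.2})$, so at most $82$ indices are long.
Put $\gamma=(2\delta)^{1/82}\le1$.
Let $P$ consist of the sums $\sum_it_ig_i$ with $0\le t_i<\lceil\gamma o_i\rceil$ for long $i$ and $0\le t_i<o_i$ otherwise.
Then $|P|\ge\gamma^{82}|J|=2|S|$, and every member of $P$ is a sum of at most
\[
  m(\delta):=2sk^{0.7}+164k(2\delta)^{1/82}
\]
generators.
Since $\sum_{p\in P}|(S+p)\cap S|\le|S|^2$, some $p\in P$ has $|(S+p)\setminus S|\ge|S|/2$.
The function $g\mapsto|(S+g)\setminus S|$ is subadditive, so some $g_i$ has $|(S+g_i)\setminus S|\ge|S|/(2m(\delta))$.
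Add the corresponding vertex to $T$.
Passing from $J$ to a subgroup cannot decrease the largest density in a coset.
Hence $\delta$ grows by a factor of at least $1+1/(2m(\delta))$.

At most $2m(2^{-j})+1$ steps begin with $2^{-j-1}<\delta\le2^{-j}$.
Summing over $1\le j\le s$, we reach a set $T_1$ with $\delta>1/2$ after $O(s^2k^{0.7}+k)=O(k)$ steps.
Repeat the argument in $U\setminus T_1$ to obtain $T_2$, and let $T=T_1\cup T_2$.
Each of $\Sigma(T_1)$ and $\Sigma(T_2)$ occupies more than half of some coset of $\langle a(U\setminus T)\rangle$.
Their sum $\Sigma(T)$ therefore contains a coset.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Combining the two arguments}\label{sec:combine}

The following proposition shows that any model of a counterexample can be improved.

\begin{proposition}\label{prop:descent}
Put $C_0=2C_1+3000$, and suppose that $f$ has no zero in $\{0,1\}^V\setminus\{0\}$.
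Let $(A_0,a_0,Q_0)$ be a model modulo $q_0$ on a set $U$ with $|U|\ge C_0k$.
In each of the following situations, there is a model modulo some divisor $r\ge k^{0.8}$ of $k$, on a set of at least $|U|/3$ vertices, whose order is as stated.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If $q_0=1$ and $|A_0|=1$, the order is at most $2^{\ell^{20}}$.
  \item If $q_0\ge k^{0.8}$ and $k^{41}<|A_0|\le2^{\ell^{20}}$, the order is at most $k^{41}$.
  \item If $q_0\ge k^{0.8}$ and $|A_0|\le k^{41}$, the order is at most $k^{-0.2}|A_0|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that no such model exists.
We first arrange for the switches of Lemma~\ref{lem:nonflat} to lie inside the domain of a suitable model.
Starting with the frame $(U,a_0)$, perform the following round on the current frame $(U_0,L)$.
Write $\Lambda=\Lambda(U_0,L)=q\Z_k$, where $q\mid k$.
\begin{enumerate}[label=\textup{(\alph*)}]
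  \item Remove two successive maximal dissociated sets for $L$ from $U_0$.
  All small rectangles in the frame have values in $\Lambda$, so Lemma~\ref{lem:rectangle-form} gives a model modulo $q$ on the remainder.
  Append $a_0$ to its homomorphism as a further coordinate, on which the quadratic map does not depend.
  Call the resulting model $(A,a,Q)$, and let $\pi:A\to A_0$ be the projection.
  \item Apply Lemma~\ref{lem:reservoir} to obtain $W\subseteq X$, and replace $A$ by $\langle a(X)\rangle$.
  \item Apply Lemma~\ref{lem:nonflat} to $(X\setminus W,L)$.
  Let $\cR$ be the resulting family, and let $(U',L')$ be the frame obtained by reserving it.
\end{enumerate}
If $\Lambda(U',L')$ is a proper subgroup of $\Lambda$, perform another round on $(U',L')$.

There are at most $\ell+1$ rounds, and each adds at most $4\ell^5$ forms with values in $\Z_k$ to $L$.
Thus the target $G$ of every frame, and the group $A$ of every model, satisfy
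\begin{equation}\label{eq:sizes}
  \log_2|G|\le\log_2|A_0|+\ell^8,\qquad \log_2|A|\le3\ell\log_2|A_0|+\ell^{10}.
\end{equation}
Both bounds are below $s$, as the construction requires.

From now on, all notation refers to the last round.
We have $\Lambda(U',L')=\Lambda$ and $|U'|\ge|U|-k$.
By \eqref{eq:polar}, the value of a rectangle in $(U,a_0)$ is an alternating sum of the values of $f$ at four zero-one vectors with the same image under $a_0$.
It is therefore zero modulo $q_0$, and so $q_0\mid q$.

Fix $u_0\in U'$.
We say that $\theta\in\Z_k$ \emph{extends} a character $\chi$ of $\Lambda$ if $\chi(h)=\omega^{\theta h}$ for all $h\in\Lambda$.
Whether $\theta$ is flat for $(U',L')$ depends only on $\chi$.
Let $\mathcal F$ be the set of nontrivial characters of $\Lambda$ with flat extensions.

\begin{claim}\label{clm:flat}
There are a family $\cR^*$ of pairwise independent rectangles in the frame $(U'\setminus\{u_0\},(L',a))$ and extensions $\theta_\chi$ of the characters $\chi\in\mathcal F$ such that $\sum_{\chi\in\mathcal F}\rho_{\cR^*}(\theta_\chi)\le1/2$.
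In situations (ii) and (iii), we may take $\cR^*=\emptyset$.
\end{claim}

\begin{proof}
If $\mathcal F$ is empty, take $\cR^*=\emptyset$.
Otherwise, Lemma~\ref{lem:flat} gives $q_0\le q\le k^{0.11}$, so we are in situation~(i).
Let $\theta_0$ be as in that lemma.
For each integer $i\ge0$ with $2^i\le k^{0.11}$, we construct and reserve $256(i+2)$ rectangles of size at most $2^{-i-1}k$ whose values $h$ satisfy
\begin{equation}\label{eq:scale}
  2^{-i-3}k\le[\theta_0h]\le2^{-i-2}k.
\end{equation}
Their total size is at most $\sum_{i\ge0}256(i+2)2^{-i-1}k=768k$.

To construct one of them, start with $(0,0)$.
Temporarily reserve the sum so far, apply Lemma~\ref{lem:efficient} to $\theta_0$, and add the rectangle given by its first alternative.
Stop when the lower bound in \eqref{eq:scale} is reached.
Each step adds at most $k^{1/2}\le2^{-i-3}k$, so the upper bound and the size bound hold as well.

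Every frame used here has at least $|U|-770k\ge2|U|/3$ vertices.
Only $O(\ell^2)$ further rectangles are reserved at any time, so by \eqref{eq:sizes} its target has order at most $2^{\ell^{11}}$.
The second alternative of Lemma~\ref{lem:efficient} would therefore give the model required in~(i).
Hence it never occurs, and the construction succeeds.

Each $\chi\in\mathcal F$ has an extension $\theta_\chi=j\theta_0$ with $1\le|j|\le k^{0.11}$, and distinct characters have distinct $j$.
If $2^i\le|j|<2^{i+1}$, then \eqref{eq:scale} gives $\|j\theta_0h\|\ge k/8$ for $256(i+2)$ members of $\cR^*$.
Consequently,
\[
  \sum_{\chi\in\mathcal F}\rho_{\cR^*}(\theta_\chi)\le\sum_{i\ge0}2^{i+1}e^{-2(i+2)}<\frac12.\qedhere
\]
\end{proof}

Let $X^*$ be obtained from $X$ by deleting $u_0$ and the supports of all members of $\cR\cup\cR^*$.
Note that $W\subseteq X^*$.
The next claim uses the switches to pass from a solution modulo $q$ to a solution modulo $k$.

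\begin{claim}\label{clm:lift}
No random vector $\mathbf y\in\{0,1\}^{X^*}$ satisfies $\Pr[Q(b+a(\mathbf y))=0]\ge k^{-7}$ for every $b\in A$.
\end{claim}

\begin{proof}
Given such a vector, put $\mathbf x=e_{u_0}+\mathbf y+\mathbf x_{\cR}+\mathbf x_{\cR^*}$, with independent summands.
This is a nonzero zero-one vector supported in $X$.
Let $\mathcal E$ be the event that $f(\mathbf x)\in\Lambda$, or equivalently that $Q(a(\mathbf x))=0$.
Its probability $p$ is at least $k^{-7}$.
Extending the characters of $\Lambda$ by zero to all of $\Z_k$, we have
\begin{equation}\label{eq:fourier}
  |\Lambda|\Pr[f(\mathbf x)=0]=p+\sum_{\chi\ne1}\E\,\chi(f(\mathbf x)).
\end{equation}

Let $\chi\notin\mathcal F$ be nontrivial.
For every $h\in\Z_k$, the number $\chi(h)$ is the average of $\omega^{\theta h}$ over the extensions $\theta$ of $\chi$, none of which is flat.
Condition on $\mathbf y$ and $\mathbf x_{\cR^*}$.
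Lemmas~\ref{lem:switching} and~\ref{lem:nonflat} then give $|\E\,\chi(f(\mathbf x))|\le k^{-10}$.

Now let $\chi\in\mathcal F$.
The switches of $\cR^*$ lie in $\ker a$, so $\mathcal E$ is determined by $\mathbf y$ and $\mathbf x_{\cR}$.
Conditioning on these two vectors, Lemma~\ref{lem:switching} gives $|\E\,\chi(f(\mathbf x))|\le p\,\rho_{\cR^*}(\theta_\chi)$.

By Claim~\ref{clm:flat}, the right side of \eqref{eq:fourier} is at least $p/2-k^{-9}>0$.
Thus $f$ has a nontrivial zero, a contradiction.
\end{proof}

We finish by constructing a vector of the kind excluded by Claim~\ref{clm:lift}.

\case{Case 1. Situation (i) or (ii) holds.}

If some divisor $r\ge k^{0.8}$ of $q$ has $|A_r|<k^{40}$, then \eqref{eq:factor} gives a model modulo $r$ on $X$ of order at most $k^{41}$.
We assumed that there is none.
Hence Lemma~\ref{lem:equidistribution} applies to the generators from Lemma~\ref{lem:reservoir}.
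The resulting random element, after a fixed translation, equals $a(\mathbf y)$ for a random $\mathbf y\in\{0,1\}^W$.
This contradicts Claim~\ref{clm:lift}.

\case{Case 2. Situation (iii) holds.}

The quadratic map $(Q\bmod q_0)-Q_0\circ\pi$ vanishes on $\Sigma(X)$.
Its polar form therefore vanishes on $(a_u,a_v)$ for $u\in W$ and $v\in X\setminus W$.
Both families generate $A$, so the map is additive, and hence it is zero.

Put $d=2q/q_0\le2k^{0.2}$.
For $c\in\ker\pi$, it follows that $Q(c)$ and all $\beta(x,c)$ are zero modulo $q_0$.
By \eqref{eq:multiple}, we have $Q(x+dc)=Q(x)$ for all $x\in A$.
Thus $Q$ and $\pi$ both factor through $A/(d\ker\pi)$.
We replace $A$ by this quotient, which does not affect Claim~\ref{clm:lift}.
Now $\ker\pi$ has index at most $k^{41}$ and exponent dividing $d$.

Apply Lemma~\ref{lem:growth} to $U'\setminus\{u_0\}$, which lies in $X^*\setminus W$ because $\cR^*=\emptyset$.
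We obtain a set $T$ such that $\Sigma(T)$ contains a coset of $J=\langle a(U'')\rangle$, where $U''=U'\setminus(T\cup\{u_0\})$.
Here $|U''|\ge|U|-(C_1+2)k\ge|U|/3$.

The original model restricts to a model on $U''$ with group $\pi(J)$.
By assumption, the index $m$ of $\pi(J)$ in $A_0$ is therefore less than $k^{0.2}$.
For $x\in A$, we have $mx\in J+\ker\pi$, and so $dmx\in J$.
Hence $A/J$ has exponent at most $2k^{0.4}\le M$, and Lemma~\ref{lem:reservoir} shows that $\Sigma(W)$ meets every coset of $J$.
It follows that $\Sigma(W\cup T)=A$.
We may thus choose a random $\mathbf y\in\{0,1\}^{W\cup T}$ for which $a(\mathbf y)$ is uniform on $A$.
By Lemma~\ref{lem:density}, this again contradicts Claim~\ref{clm:lift}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}, whose lower bound was given in the introduction.
Suppose that $|V|\ge3^{208}C_0k$ and that $f$ has no nontrivial zero.
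Apply Proposition~\ref{prop:descent}(i) to the trivial model on $V$, and then apply part~(ii) if necessary.
This gives a model of order at most $k^{41}$ whose modulus is at least $k^{0.8}$.
After $206$ applications of part~(iii), we obtain a model of order at most $k^{41-41.2}<1$, which is impossible.
Hence $D_2(k)\le3^{208}C_0k+1$ for all large $k$.
Since $D_2(k)$ is finite for every $k$, the theorem follows.

\section{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

Call a function $F$ on the subsets of a finite set \emph{quadratic} if it is given by a polynomial of degree at most two over $\Z_k$ in the indicator vector.
If $T$ is an inclusion-minimal set with $F(T)=0$, then
\begin{equation}\label{eq:minimal}
  |T|<D_2(k).
\end{equation}
Indeed, the quadratic function $Z\mapsto F(T\setminus Z)$ on the subsets of $T$ vanishes only at $Z=\emptyset$.

Part~(ii) follows by applying \eqref{eq:minimal} to $F(T)=e(G-T)\bmod k$, which vanishes at $T=V(G)$.
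For part~(iii), let the sets be $S_1,\ldots,S_m$.
The union of the subfamily with indicator vector $x$ has size $\sum_i|S_i|x_i-\sum_{i<j}|S_i\cap S_j|x_ix_j$, so Theorem~\ref{thm:main} applies.

For the lower bound in~(i), give weight $1$ to a matching of $k-1$ edges in $K_{n+k-2}$ and weight $0$ to all other edges.
Every $n$-set spans between $1$ and $k-1$ matching edges, so its weight is nonzero.

For the upper bound, we combine Ramsey's theorem with a quadratic congruence, as Alon and Caro~\cite{AlonCaro} did for odd prime powers.
Put $t=D_2(k)-1$, and let $w$ be a $\Z_k$-weighting of the complete graph on a set $V$ of $n+t$ vertices.
Write $w(S)$ for the weight spanned by $S\subseteq V$.

The residue of $\binom m2$ modulo $k$ depends only on $m$ modulo $2k$.
Hence a monochromatic clique on $n\bmod2k$ vertices has weight zero, and such a clique exists when $n$ is large.
Let $S$ be a largest set with $w(S)=0$ and $|S|\equiv n\pmod{2k}$, and put $T_0=V\setminus S$.
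The set $T_0$ contains no monochromatic $K_{2k}$ whose vertices all send the same total weight to $S$, since it could be added to $S$.
By Ramsey's theorem, $|T_0|$ is bounded in terms of $k$.

For large $n$, the pigeonhole principle and Ramsey's theorem now give a $t$-set $Y\subseteq S$ with the following properties.
All edges inside $Y$ have the same weight $c$, all vertices of $Y$ have the same weighted degree $d$, and each $v\in T_0$ is joined to all of $Y$ with the same weight $c_v$.
For $T\subseteq T_0$, put $j=t-|T|$ and
\[
  F(T)=w(V\setminus T)-j\Bigl(d-\sum_{v\in T}c_v\Bigr)+c\binom j2.
\]
Since $\binom j2=\binom t2-(t-1)|T|+\binom{|T|}2$, the function $F$ is quadratic.
For $T=T_0$ we have $2k\mid j$, and so $F(T_0)=w(S)=0$.
By \eqref{eq:minimal}, some $T\subseteq T_0$ has $F(T)=0$ and $|T|\le t$.

Delete from $V$ the set $T$ and any $j=t-|T|$ vertices of $Y$.
Exactly $n$ vertices remain, and they span weight $F(T)=0$.
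Therefore $R(K_n,\Z_k)\le n+D_2(k)-1\le n+Ck$, which proves Corollary~\ref{cor:main}.

\begin{thebibliography}{99}

\bibitem{AlonCaro}
N.~Alon and Y.~Caro,
On three zero-sum Ramsey-type problems,
\emph{J. Graph Theory} \textbf{17} (1993), 177--192.

\bibitem{AlonDubiner}
N.~Alon and M.~Dubiner,
A lattice point problem and additive number theory,
\emph{Combinatorica} \textbf{15} (1995), 301--309.

\bibitem{AKLMRS}
N.~Alon, D.~Kleitman, R.~Lipton, R.~Meshulam, M.~Rabin, and J.~Spencer,
Set systems with no union of cardinality $0$ modulo $m$,
\emph{Graphs Combin.} \textbf{7} (1991), 97--99.

\bibitem{BakerSchmidt}
R.~C. Baker and W.~M. Schmidt,
Diophantine problems in variables restricted to the values $0$ and $1$,
\emph{J. Number Theory} \textbf{12} (1980), 460--486.

\bibitem{BBR}
D.~A.~M. Barrington, R.~Beigel, and S.~Rudich,
Representing Boolean functions as polynomials modulo composite numbers,
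\emph{Comput. Complexity} \textbf{4} (1994), 367--382.

\bibitem{BialostockiDierker}
A.~Bialostocki and P.~Dierker,
Zero sum Ramsey theorems,
\emph{Congr. Numer.} \textbf{70} (1990), 119--130.

\bibitem{Caro1996}
Y.~Caro,
Zero-sum problems---a survey,
\emph{Discrete Math.} \textbf{152} (1996), 93--113.

\bibitem{Caro1997}
Y.~Caro,
Binomial coefficients and zero-sum Ramsey numbers,
\emph{J. Combin. Theory Ser. A} \textbf{80} (1997), 367--373.

\bibitem{ChiHe}
C.~Chi and J.~He,
On a problem concerning $\Z_3$-Ramsey numbers,
arXiv:2609.27788, 2026.

\bibitem{ChiHeMa}
C.~Chi, J.~He, and F.~Ma,
A note on zero-sum Ramsey numbers of complete graphs,
arXiv:2607.23954, 2026.

\bibitem{ErdosHeilbronn}
P.~Erd\H{o}s and H.~Heilbronn,
On the addition of residue classes mod $p$,
\emph{Acta Arith.} \textbf{9} (1964), 149--159.

\bibitem{KLMS}
J.~Katz, X.~Lian, A.~Malekshahian, and A.~Shapiro,
A linear upper bound for zero-sum Ramsey numbers of bounded degree graphs,
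arXiv:2512.17790, 2025.

\bibitem{Olson1968}
J.~E. Olson,
An addition theorem modulo $p$,
\emph{J. Combin. Theory} \textbf{5} (1968), 45--52.

\bibitem{Olson1969}
J.~E. Olson,
A combinatorial problem on finite abelian groups, II,
\emph{J. Number Theory} \textbf{1} (1969), 195--199.

\bibitem{Serre}
J.-P. Serre,
\emph{A Course in Arithmetic},
Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem{Szarek}
S.~J. Szarek,
On the best constants in the Khinchin inequality,
\emph{Studia Math.} \textbf{58} (1976), 197--208.

\bibitem{TardosBarrington}
G.~Tardos and D.~A.~M. Barrington,
A lower bound on the mod $6$ degree of the OR function,
\emph{Comput. Complexity} \textbf{7} (1998), 99--108.

\end{thebibliography}
\end{document}
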